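\documentclass[onecolumn,prb]{revtex4}
\usepackage{amssymb,amsthm}
\usepackage[tbtags]{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reversal-field memory of spin glasses at finite temperature:\\
Line shape and weight of the FORC ridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that reversal-field memory, which Katzgraber {\em et al.}
[arXiv:0706.2423] concluded to be confined to zero temperature, persists at
$T>0$ in the Edwards-Anderson Ising spin glass with heat-bath dynamics. For
large reversal fields and slow sweeps, the ridge of the first order reversal
curve (FORC) diagram has a ${\rm sech}^2$ profile of width $T\ln(1+\sqrt2)$,
whose position and weight we obtain in closed form. For Gaussian couplings on
the cubic lattice this holds at low temperatures, including sweeps slow enough
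for activation over barriers much larger than a typical coupling. For couplings
with power-law tails it holds at every fixed temperature and in every
dimension. The results concern the magnetization of the full interacting
system, are uniform in its size, and include the infinite lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Much of what is known about hysteresis in spin glasses\cite{binder} comes from
simulations. Frustration removes the no-passing property that makes
random-field ferromagnets tractable,\cite{sethna} and little has been derived
analytically for short-range models, especially at finite temperature.

In Ref.~\onlinecite{k02} Katzgraber {\em et al.}~discovered that the
zero-temperature Edwards-Anderson model\cite{ea} remembers the field
$H_{\rm R}$ at which a sweep was reversed. The returning magnetization curve
has a kink at $-H_{\rm R}$, which appears as a ridge in the first order
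reversal curve (FORC) diagram.\cite{pike99} They attributed the effect to
symmetric clusters, the simplest being a strongly coupled pair of spins. In
Ref.~\onlinecite{k07}, experiments on $\mathrm{Fe_{0.5}Mn_{0.5}TiO_3}$ and
heat-bath simulations of the three-dimensional Gaussian model at
$T\approx0.31T_{\rm c}$ showed no sharp ridge. The authors concluded that the
effect belongs to temperatures at or near zero. Return-point and
complementary-point memory, by contrast, persist in finite-temperature
simulations.\cite{kz}

Thermal effects are better understood for independent particles. The
distribution of switching fields under a ramp is classical,\cite{escape} and
activation is known to deform FORC diagrams\cite{pike01} and to displace their
central ridge.\cite{offset} These results do not settle the question for a spin
glass. There a cluster must carry its memory through the avalanches near zero
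field, and other clusters may contribute with the opposite sign.

Here we determine what temperature does to the ridge at large reversal fields.
It broadens and shifts the ridge by amounts proportional to $T$, and it affects
the weight only through the activation scale of the sweep. We use the pair
mechanism of Ref.~\onlinecite{k02} together with the method of optimal
fluctuations.\cite{lifshitz} Strong bonds also govern the metastability of
heavy-tailed mean-field spin glasses.\cite{gg} The main new step is to identify
the pairs that retain their memory in a thermally fluctuating environment, and
to prove that all other contributions are smaller.

The model is defined in Sec.~\ref{sec:forc} and the results are stated in
Sec.~\ref{sec:results}. Section~\ref{sec:pairs} reduces the problem to pairs of
spins and settles the power-law case. Section~\ref{sec:gauss} treats Gaussian
couplings, and Sec.~\ref{sec:conclusions} concludes.

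\section{Outline of the Model and the FORC Method}
\label{sec:forc}

We consider spins $S_i=\pm1$ on a periodic hypercubic lattice of side
$L\ge20$, or on $\mathbb Z^d$ ($L=\infty$), with
\begin{equation}
{\mathcal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-H\sum_iS_i ,
\qquad f_i=H+\sum_jJ_{ij}S_j .
\end{equation}
The couplings are independent and have a common symmetric distribution. Each
spin is updated at the times of a Poisson clock of unit rate. An update draws a
uniform number in $[0,1]$ and sets $S_i=+1$ exactly when that number is below
$\phi(f_i)$, where $\phi(f)=1/(1+e^{-2f/T})$. We call the clocks and uniform
numbers the {\em noise}. This construction also defines the dynamics for
$L=\infty$.\cite{harris}

Let $h$ be the field scale of interest. The system starts with all spins up at
a field $H_{\rm sat}$, with $2h\le H_{\rm sat}=O(h)$. The field is lowered at
rate $v$ to $H_{\rm R}=-u$, held there for a time $t_{\rm w}\ge0$, and raised at
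rate $v$. We write $M(H,u)$ for the magnetization per spin on the ascending
branch, averaged over noise and disorder. The protocol enters through
\begin{equation}
\Delta=T\ln(T/v),\qquad \gamma=2\,(1+vt_{\rm w}/T).
\end{equation}
Here $\Delta$ is the barrier that can be crossed while the field changes by
$T$. The FORC distribution, coercivity, and bias are
\begin{equation}
\rho=\frac12\,\frac{\partial^2M}{\partial H\,\partial u},\qquad
H_{\rm c}=\frac{H+u}{2},\qquad H_{\rm b}=\frac{H-u}{2}.
\end{equation}
The slope $\partial M/\partial H$ is the average of $[\tanh(f_0/T)-S_0]/v$ and
is continuous. There is thus no true kink, in agreement with
Ref.~\onlinecite{k07}. The question is whether a ridge remains.

\section{Analytical Results}
\label{sec:results}

In both theorems $h\to\infty$, and the conclusion is
\begin{equation}
M(H,u)-M(H,u')=\frac{KT}{2}\left[
\ln\frac{e^{2H/T}+\gamma e^{2u'/T}}{e^{2H/T}+\gamma e^{2u/T}}+o(1)\right].
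\label{eq:main}
\end{equation}
For any fixed $C$, the error is uniform over $H,u,u'\in[h-CT,h+CT]$,
$\gamma\le C$, and $20\le L\le\infty$.

\begin{theorem}
\label{thm:gauss}
Let $d=3$ and let the couplings be standard Gaussians. Let $T>0$ and $v>0$
depend on $h$ in such a way that
\begin{equation}
Th^2\le\Delta=o(h),\qquad Th\ln(h/T)\to0,\qquad \ln(1/T)=o(h^2).
\label{eq:regime}
\end{equation}
Then Eq.~(\ref{eq:main}) holds with
\begin{equation}
K=\frac{63\cdot73^3}{22\,\pi^2\sqrt{2117}}\;\frac1{h^3}\,
\exp\left(-\frac{22h^2+26h\Delta+11\Delta^2}{146}\right).
\label{eq:K}
\end{equation}
\end{theorem}

Examples are $T=h^{-2}$ with $\Delta=1$, and $T=h^{-3/2}$ with
$\Delta=h^{1/2}$. In the second example activation overcomes barriers much
larger than a typical coupling, so the dynamics is far from that at $T=0$.

\begin{theorem}
\label{thm:power}
Let $d\ge1$ and let the couplings have a density
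$p(J)\sim c|J|^{-1-\alpha}$ as $|J|\to\infty$, with $c>0$ and $\alpha>1$. Fix
any $T>0$, and let $(2\alpha+4)T\ln h\le\Delta=o(h)$. Then Eq.~(\ref{eq:main})
holds with $K=4d\,p(h)$.
\end{theorem}

Equation (\ref{eq:main}) describes a drop of the slope by $K$ near $H=u$,
spread over a range of order $T$. Subtracting it at two values of $H$ gives the
integral of $\rho$ over a rectangle, which is what a FORC measurement records.
After averaging over rectangles whose sides are any fixed multiples of $T$,
however small, we obtain
\begin{equation}
\rho(H_{\rm b},H_{\rm c}\approx h)\simeq\frac{K}{4T}\,
{\rm sech}^2\frac{2(H_{\rm b}-H_{\rm b}^0)}{T},
\qquad H_{\rm b}^0=\frac T4\ln\gamma .
\label{eq:ridge}
\end{equation}
This is the whole FORC distribution in the strip $H_{\rm b}=O(T)$, any
background being $o(K/T)$. The full width at half maximum is
$T\ln(1+\sqrt2)\approx0.88\,T$. The weight of the profile is $K/4$, which at
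fixed $\Delta$ does not depend on $T$.

\section{Reduction to Pairs of Spins}
\label{sec:pairs}

All statements below are for sufficiently large $h$. Put
$\zeta=(v/T)^{1/2}=e^{-\Delta/2T}$ and
\begin{equation}
\eps=\sqrt{\Delta/h}+
\begin{cases}
\sqrt{\ln(h/T)}/h&\text{(Gaussian)},\\
1/\ln h&\text{(power law)}.
\end{cases}
\end{equation}
In both cases $\eps\to0$, $\eps h\gg\Delta\gg T$, $h/T\le\zeta^{-2}$, and
$\zeta=o(KT)$. We call a quantity {\em negligible} if it is $o(KT)$.

\subsection{Discarding negligible events}

Let $\Lambda$ be the cube of side $11$ centered at the origin, and let $x$ be
the vector of the values $J/h$ on bonds touching $\Lambda$. In the Gaussian
case we may assume
\begin{equation}
|x|^2\le\tfrac{22}{73}+\eps .
\label{eq:budget}
\end{equation}
Indeed, the complement has probability at most
$h^{O(1)}\exp[-(11/73+\eps/2)h^2]$, which is negligible because
$\eps h^2\gg h\Delta+\ln(h/T)$. In the power-law case we may assume that at
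most one component of $x$ exceeds $\eps$ in modulus. The complement has
probability $O[(h/\ln h)^{-2\alpha}]=o(h^{-1-\alpha})$.

{\em From now on, pure numbers that stand for fields or couplings are in units
of $h$.} We call a history {\em regular} if it has two properties.
\begin{enumerate}
\item[(R1)] Every update in $\Lambda$ with $|f_n|\ge\eps$ aligns $S_n$ with $f_n$.
\item[(R2)] In every field interval of length $\eps$ on either branch, every
sequence of at most five sites of $\Lambda$ occurs as consecutive updates
within $\Lambda$.
\end{enumerate}
The protocol lasts a time $O(h/v)=O(\zeta^{-4})$, so (R1) fails with
probability $O(\zeta^{-4}e^{-2\eps h/T})$. A given sequence occurs within a
unit of time with probability bounded below. Dividing the sweep into
$O(1/\eps)=O(\zeta^{-2})$ intervals of length $\eps/2$ shows that (R2) fails
with probability $O(\zeta^{-2}e^{-c/\zeta^2})$, for some $c>0$. Both
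probabilities are $O(\zeta)$. The same bounds hold if some spins are frozen.

Let $W_n=\sum_l|J_{nl}|$. On a regular history, for $n\in\Lambda$,
\begin{equation}
S_n={\rm sign}\,H\quad\text{whenever}\quad|H|\ge W_n+2\eps .
\label{eq:slave}
\end{equation}
We assume nothing about the spins outside $\Lambda$, which is why all estimates
are uniform in $L$.

\subsection{Strong pairs}

Call $n$ {\em strong} if $W_n\ge1-10\eps$. No path of three sites in $\Lambda$
consists of strong sites. For power laws this is immediate. In the Gaussian
case such a path would give $5W_1+4W_2+5W_3\ge14-O(\eps)$. The squared
coefficients of this form in the $|J|$ sum to $476$. By the Cauchy-Schwarz
inequality $|x|^2\ge7/17-O(\eps)$, contrary to Eq.~(\ref{eq:budget}).

We compare the runs with reversal fields $-u$ and $-u'$ by giving them the same
noise on the ascending branch from $H=-0.9$ on. Spins that are not strong are
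up for $H\ge1-8\eps$. A strong spin without strong neighbors therefore agrees
in the two runs from its next update on. Hence $S_0$ contributes to
Eq.~(\ref{eq:main}) only if it belongs to a pair $(i,j)$ of adjacent strong
sites. There are $2d$ positions for the pair. The reflection exchanging $i$ and
$j$ preserves the event that both are strong, so on that event we may replace
$S_0$ by $(S_i+S_j)/2$ in the disorder average. We call the pair
{\em forgetful} if the noise average of $S_i+S_j$ differs by $O(\zeta)$ between
the runs.

The neighbors of $i$ other than $j$ are its {\em outer neighbors}. For these we
write $b_n=-J_{in}$, and we set
\begin{equation}
a=J_{ij},\qquad t_i=\sum_nb_n+|a|,\qquad g_i=\sum_nb_n-|a| ,
\end{equation}
and likewise for $j$. When the outer neighbors are up, $f_i$ equals $H-t_i$ or
$H-g_i$, depending on $S_j$. If $t_i<1-10\eps$, then $i$ is up for
$H\ge1-7\eps$, and the runs agree after the next update of $j$. We may
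therefore assume
\begin{equation}
t_i,t_j\ge1-10\eps .
\label{eq:t}
\end{equation}

In the Gaussian case we repeatedly use the following identity. If a vector
$x^*=\sum_r\lambda_r\ell_r$ is a combination of linear forms $\ell_r$, then
\begin{equation}
|x|^2=|x^*|^2+2\sum_r\lambda_r[\ell_r(x)-\ell_r(x^*)]+|x-x^*|^2 .
\label{eq:proj}
\end{equation}
A coupling that enters the forms through its modulus is replaced by its modulus
in $x$. Take $x^*=(t_i+t_j)/7$, which has $|a|=2/7$, all ten $b_n=1/7$, and
$|x^*|^2=2/7$. Equations (\ref{eq:budget}) and (\ref{eq:t}) give
\begin{equation}
|x-x^*|^2\le\tfrac8{511}+O(\eps)<0.126^2 .
\label{eq:radius}
\end{equation}
By Cauchy-Schwarz, all $b_n$ are positive, $g_i,g_j>0.1$, and
\begin{equation}
g_i,g_j<0.8,\qquad W_n<0.46\ \text{ for all outer neighbors }n .
\label{eq:outer}
\end{equation}
Equation (\ref{eq:outer}) also holds for power laws, where $a$ must be the one
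large coupling. In both cases the outer neighbors point along the field
whenever $|H|\ge0.5$.

\subsection{Thermal switching}

\begin{lemma}
\label{lem:af}
A pair with $a<0$ is forgetful.
\end{lemma}

\begin{proof}
Let $t_i\le t_j$. Suppose first that $H\le t_i-\Delta/4$, and consider the last
update of the pair. It cannot leave both spins down, by (R1) and
Eq.~(\ref{eq:outer}). It leaves both up with probability at most
$e^{-2(t_i-H)/T}\le\zeta$. Hence $S_i+S_j=0$ in each run with probability
$1-O(\zeta)$.

Otherwise consider the field interval $[H-T,H]$, which lasts a time
$\zeta^{-2}$. In each unit of time, with probability at least $c\zeta$, spin $i$
draws a number below $\phi(-\Delta/4-T)$ and $j$ is updated next. Then $i$ is up
in both runs and $j$ takes the same value in both. The runs thus merge, except
with probability $O(e^{-c/\zeta})$.
\end{proof}

From now on $a>0$. For $|H|\ge0.9$, a pair pointing along the field stays so.
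Define $\tau$ by
\begin{equation}
e^{-2\tau/T}=\frac{T}{4v}\left(e^{-2t_i/T}+e^{-2t_j/T}\right),
\quad\text{so that}\quad \tau=\min(t_i,t_j)-\frac\Delta2+O(T).
\label{eq:tau}
\end{equation}

\begin{lemma}
\label{lem:switch}
A pair that is up at $-0.9$ on the descending branch is up at $-0.9$ on the
ascending branch with probability $Q_\downarrow+O(\zeta)$. A pair that is down
at $0.9$ on the ascending branch is down at $H$ with probability
$Q_\uparrow+O(\zeta)$. Here
\begin{equation}
Q_\downarrow(u)=\exp\big[-\gamma e^{2(u-\tau)/T}\big],\qquad
Q_\uparrow(H)=\exp\big[-e^{2(H-\tau)/T}\big].
\end{equation}
In both cases $S_i\ne S_j$ has probability $O(\zeta)$.
\end{lemma}

\begin{proof}
While both spins oppose the field, $i$ flips at rate $r_i=\phi(|H|-t_i)$. It
then flips back at rate $1-r_i$, and by (R1) its partner follows at rate $1$.
Let $q_0$ be the probability that both spins oppose the field, and $q_i$ the
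probability that only $i$ is flipped. Then $\dot q_i=r_iq_0-(2-r_i)q_i$. Hence
$q_i,q_j\le r_{\max}$, the largest value of $r_i$ and $r_j$ so far. The
combination $y=q_0+(q_i+q_j)/2$ obeys
\begin{equation}
\dot y=-\tfrac12r_i(q_0+q_i)-\tfrac12r_j(q_0+q_j)
=-\tfrac12(r_i+r_j)\,[y+O(r_{\max})].
\end{equation}
Therefore $y=\exp[-\frac12\int(r_i+r_j)\,dt]+O(r_{\max})$.

While $r_{\max}\le\zeta$, we may replace $r_i$ by $e^{2(|H|-t_i)/T}$ and drop the
boundary terms at $|H|=0.9$, with a further error $O(\zeta)$. One ramp up to
$H$ then contributes $e^{2(H-\tau)/T}$ to the exponent. The reversal consists
of two ramps and a pause, and contributes
$(2+2vt_{\rm w}/T)e^{2(u-\tau)/T}$. If $r_{\max}$ reaches $\zeta$, the exponent
is already at least $c/\zeta$. From then on, both the formula and the
probability of not having switched are $O(\zeta)$.
\end{proof}

It remains to follow the pair across $-0.9\le H\le0.9$. We call the pair
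{\em autonomous} if, on regular histories that enter this interval with
$S_i=S_j=\sigma$, it leaves with $S_i=S_j$ given by a function of $\sigma$ and
of the noise during the crossing. Let $P_\sigma$ be the probability that this
function equals $-1$ on the ascending branch.

On the descending branch the pair is up at $0.9$. By spin-reversal symmetry it
is up at $-0.9$ with probability $P_-$. Successive stages of the protocol use
independent noise, so the pair is down at $H$ with probability
\begin{equation}
Q_\uparrow(H)\,[P_--w\,Q_\downarrow(u)]+O(\zeta),\qquad w=P_-(P_--P_+).
\end{equation}
We shall divide the remaining pairs into autonomous and forgetful ones. Setting
$w=0$ except on the former class, and writing $\mathbb E$ for the disorder
average, we obtain
\begin{equation}
M(H,u)-M(H,u')=4d\,\mathbb E[w\,G(\tau)]+o(KT),\qquad
G=Q_\uparrow(H)\,[Q_\downarrow(u)-Q_\downarrow(u')].
\label{eq:master}
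\end{equation}
The function $G$ has constant sign and is $O(e^{-2|\tau-h|/T})$. Frullani's
integral in the variable $e^{-2\tau/T}$ gives
\begin{equation}
\int G(\tau)\,d\tau=\frac T2
\ln\frac{e^{2H/T}+\gamma e^{2u'/T}}{e^{2H/T}+\gamma e^{2u/T}} .
\label{eq:frullani}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Here $a\ge1-O(\eps)$, and all other components of $x$ are at most $\eps$ in
modulus. By (R1), a pair with $S_i=S_j$ cannot flip while $|H|\le0.9$. It is
therefore autonomous with $w=1$. Given the other couplings, $\tau$ equals $a$
plus a shift of order $\eps h$. Its density is thus $p(h)[1+o(1)]$ for
$\tau=h+O(T)$, and $O(p(h))$ throughout the range allowed by Eq.~(\ref{eq:t}).
The condition on the other couplings has probability $1-o(1)$. Dominated
convergence in Eq.~(\ref{eq:master}), with Eq.~(\ref{eq:frullani}), gives
$K=4d\,p(h)$.
\end{proof}

\section{Gaussian Couplings}
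\label{sec:gauss}

The most probable strong pair has $a\approx2/7$ and $\sum_nb_n\approx5/7$. Its
neighbors overturn it during the crossing and erase its memory. We therefore
have to find the most probable pairs that escape this. Throughout the section
$a>0$, and Eqs.~(\ref{eq:budget}) and (\ref{eq:t}) hold. Every statement also
holds with $i$ and $j$ exchanged.

\subsection{Pairs that are reset}

We need two facts. First, for $H\le0.9$,
\begin{equation}
f_j<-0.09\quad\text{if $S_i=-1$ and at most one outer neighbor of $j$ is down.}
\label{eq:one}
\end{equation}
If none is down, $f_j=H-t_j$ and this is clear. If $n$ is down, then
$H<W_n+2\eps$ by Eq.~(\ref{eq:slave}), so $f_j<W_n+2b_n-t_j+2\eps$. By
Eq.~(\ref{eq:radius}) this is at most $-4/7+0.126\sqrt{14}+2\eps<-0.09$.

Second, at most one outer neighbor of $j$ has $W\ge g_i-10\eps$. If $n$ and $n'$
both did, then
\begin{equation}
33t_i+21t_j+5(W_n+W_{n'}-2g_i)\ge54-O(\eps).
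\end{equation}
The coefficients of this form are $64$ (once), $23$ (five times), $21$ (three
times), $26$ (twice), and $5$ (ten times). Their squares sum to $9666$. Hence
$|x|^2\ge54/179-O(\eps)$, which is impossible because $54/179>22/73$.

\begin{lemma}
\label{lem:reset}
Suppose that on every regular ascending branch all outer neighbors of $i$ are
up for $H\ge g_i-8\eps$. Then the pair is forgetful.
\end{lemma}

\begin{proof}
For these fields at most one outer neighbor of $j$ is down, by the second fact
and Eq.~(\ref{eq:slave}). The sequence $(i,j)$ occurs in
$[g_i-8\eps,g_i-7\eps]$. It sets $i$ down, since $f_i\le H-g_i$, and then $j$
down, by Eq.~(\ref{eq:one}). By the same equation both stay down until $H=0.9$.
The two runs agree on the pair from there on.
\end{proof}

\subsection{Pairs with two guards}

By Lemma \ref{lem:reset} and Eq.~(\ref{eq:slave}), we may assume that $i$ has an
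outer neighbor $k$ with $W_k\ge g_i-10\eps$, and that $j$ has a corresponding
neighbor $k'$. We call $k$ and $k'$ the {\em guards}. Below, $n$ runs over the
four other outer neighbors of $i$, and $l$ over the neighbors of $k$ other than
$i$ and $k'$. Put $c_l=-J_{kl}$. Put $\kappa=|J_{kk'}|$ if the guards are
adjacent and $\kappa=0$ otherwise. Define
\begin{equation}
V_k=b_k+\kappa+\sum_lc_l,\qquad
\mu_i=V_k-g_i=a+\kappa+\sum_lc_l-\sum_nb_n ,
\end{equation}
and likewise $V_{k'}$ and $\mu_j$. We apply Eq.~(\ref{eq:proj}) with the
following vectors, both of which satisfy $t_i=t_j=1$ and $\mu_i=\mu_j=0$:
\begin{equation}
\begin{array}{l|c|c|c}
\text{guards}&x^*&(a,b_k,b_n,c_l,\kappa)&|x^*|^2\\ \hline
\text{nonadjacent}&[11(t_i+t_j)+2(\mu_i+\mu_j)]/73&(26,11,9,2,0)/73&22/73\\
\text{adjacent}&[6(t_i+t_j)+\mu_i+\mu_j]/40&(14,6,5,1,2)/40&3/10
\end{array}
\end{equation}
The values on the side of $j$ are the same, and all other components vanish.

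First replace each $c_l$ by $|c_l|$. Then $V_k=W_k$ and $\mu_i,\mu_j\ge-10\eps$.
With $R=|x-x^*|$, we find $R=O(\sqrt\eps)$ for nonadjacent guards. For adjacent
guards,
\begin{equation}
0.3\,(t_i+t_j-2)+0.05\,(\mu_i+\mu_j)+R^2\le\tfrac1{730}+\eps,
\qquad\text{so}\qquad R<0.0371 .
\label{eq:adj}
\end{equation}
Now $1/8+0.0371\sqrt6<0.216$ and $g_i=t_i-2a$. In both cases, therefore,
\begin{equation}
g_i,g_j>0.225,\qquad W<0.216\ \text{ at all sites of $\Lambda$ except }i,j,k,k'.
\label{eq:four}
\end{equation}
For $|H|\ge0.217$ only these four spins can oppose the field.

In particular $f_k\ge H-V_k$ for $H\ge0.217$, where $V_k$ now contains the
signed $c_l$. If the signed $\mu_i$ is below $-10\eps$, Lemma \ref{lem:reset}
applies. We may thus assume $\mu_i,\mu_j\ge-10\eps$ with the signed $c_l$, and
then the bounds on $R$ and Eq.~(\ref{eq:adj}) hold with the signed $c_l$ too.

Let $\Pi$ denote the state $(S_i,S_j,S_k,S_{k'})=(+,+,-,-)$. The next lemma
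carries this state through the small fields, where the bulk is not under
control.

\begin{lemma}
\label{lem:pass}
Let the guards be nonadjacent, or let $J_{kk'}>0$. On either branch of a
regular history, if $\Pi$ holds at some $H\in[-0.9,-0.22]\cup\{0.22\}$, it
persists while $-0.9\le H\le0.22$. The same is true with all spins and fields
reversed.
\end{lemma}

\begin{proof}
While $\Pi$ holds, $f_l\ge H-\theta_l$ and $f_n\le H-\theta_n$, where
\begin{equation}
\theta_l=-c_l+\sum_{m\ne k}|J_{lm}|,\qquad
\theta_n=b_n-\sum_{m\ne i}|J_{nm}| .
\end{equation}
These thresholds have modulus below $0.216$, and the spins $l,n$ initially
point along the field. Until $\Pi$ first fails, regularity thus implies that
$S_l=-1$ requires $H\le\theta_l+2\eps$, and that $S_n=+1$ requires
$H\ge\theta_n-2\eps$. It suffices to deduce $f_k\le-\eps$ and $f_i\ge\eps$. If
all $n$ are down, then $f_i=H+t_i>0.09$.

Let the guards be adjacent. If all $l$ are up, $f_k=H-V_k<-0.004$. If some $l$
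is down, or some $n$ is up, then respectively
\begin{align}
f_k&\le\sum_{m\ne k}|J_{lm}|+\sum_{l'\ne l}|c_{l'}|-b_k-\kappa+2\eps
\le-\tfrac18+\sqrt{10}\,R+2\eps<-0.007,\\
f_i&\ge a+b_k-\sum_{n'\ne n}b_{n'}-\sum_{m\ne i}|J_{nm}|-2\eps
\ge\tfrac18-\sqrt{10}\,R-2\eps>0.007 .
\end{align}

Let the guards be nonadjacent, and omit terms $o(1)$. At most one $l$ is
adjacent to $j$, and the others have $\theta_l=-2/73$. If one of the others is
down, $f_k\le(-2-11+10)/73<0$. If they are all up,
$f_k\le H-17/73<-0.01$. Finally $\theta_n\ge7/73$, so if some $n$ is up,
$f_i\ge(7+26+11-36)/73>0$.
\end{proof}

\begin{lemma}
\label{lem:adjacent}
A pair with adjacent guards is forgetful.
\end{lemma}

\begin{proof}
Let $g=\min(g_i,g_j)$ and $U_k=V_k-2\kappa$. We have $g_i-g_j=t_i-t_j$ and
$\kappa\ge0.05-R$. Equation (\ref{eq:adj}) gives
\begin{equation}
U_k-g\le\mu_i+(t_i-1)-2\kappa+O(\eps)
\le20\left(\tfrac1{730}-R^2\right)+2R-0.1+O(\eps)<-0.025 ,
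\end{equation}
where the last step uses that the expression increases on $0\le R\le0.0371$.
The same bound holds for $U_{k'}$.

Suppose $J_{kk'}<0$. The sequence $(k',i,j,i)$ occurs on the ascending branch in
$[g-0.004,g-0.002]$, where all spins in $\Lambda$ except the four are up. If $k$
is down, $f_{k'}\ge H-U_{k'}>0.02$. At least one guard is therefore up after
the first update. The spin that it guards has a field at most $H-g$ and goes
down. Its partner follows by Eq.~(\ref{eq:one}), and both stay down until
$H=0.9$. This happens in both runs.

Suppose $J_{kk'}>0$. Both guards are down at $H=-0.9$. They stay down until
$H=-g+0.004$, because while $k'$ is down $f_k\le H+U_k<-0.02$, and vice versa.
In $[-g+0.002,-g+0.004]$ we have $f_i,f_j\ge H+g\ge0.002$, so $\Pi$ is
established. By Lemma \ref{lem:pass} both runs are in the state $\Pi$ at
$H=0.22$. By Eq.~(\ref{eq:four}) they agree on the four spins from then on.
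\end{proof}

\subsection{Activated loss of memory}

Only nonadjacent guards remain. Of the $25$ choices of $(k,k')$, four are
adjacent. The other $21$ give disjoint sets of couplings, since each requires
$x$ to be within $O(\sqrt\eps)$ of its own $x^*$. In particular
$g_i,V_k=21/73+o(1)$ and $2b_k=22/73+o(1)$. Let $\mu=\min(\mu_i,\mu_j)$ and
$\delta=2T\ln(h/T)$. By Eq.~(\ref{eq:regime}), $\delta\ll\Delta$ and
$h\delta\to0$.

\begin{lemma}
\label{lem:w}
These pairs are autonomous, with $0\le w\le1$. If $\mu\ge\Delta/2+\delta$, then
$w=1-o(1)$. If $\mu\le\Delta/2-\delta$, then $w=O(\zeta)$.
\end{lemma}

\begin{proof}
For $0.22\le|H|\le0.9$ the four spins evolve as if all others were frozen along
the field. They enter the ascending crossing with both guards down. If the pair
is up, Lemma \ref{lem:pass} carries $\Pi$ to $H=0.22$.

Let the pair enter down. For $-0.23\le H\le-0.22$ the field $f_i$ is positive
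unless $j$ is down and $k$ is up, and $f_k$ has the sign of $-S_i$. These fields
are bounded away from zero. The sequence $(i,j,i,k,k')$ therefore takes any
state to $\Pi$ or $-\Pi$, and both are stable there. Let $s_-$ be the
probability of $-\Pi$ at $H=-0.22$. By Lemma \ref{lem:pass}, $-\Pi$ then
persists until $H=0.9$, and $\Pi$ until $H=0.22$.

For $0.5\le H\le0.9$ the guards are up, and an update of $i$ or $j$ copies its
partner. The pair thus leaves with $S_i=S_j$. Let $s_+$ be the probability that
it leaves up, starting from $\Pi$ at $H=0.22$. The pair is autonomous and, up to
$O(\zeta)$,
\begin{equation}
P_+=1-s_+,\qquad P_-=s_-+(1-s_-)(1-s_+).
\end{equation}
We may therefore take $w=P_-s_-s_+$, so that $s_-^2s_+\le w\le s_-$.

Suppose $\mu\ge\Delta/2+\delta$. On $[-0.9,-0.22]$ freeze the pair down, and
count the updates that would flip it. The guard has the field $H+V_k$, and the
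time since its last update is exponential. It is therefore down with
probability at most
\begin{equation}
\int_0^\infty e^{-s}\,e^{-2(H-vs+V_k)/T}\,ds\le2e^{-2(H+V_k)/T}.
\end{equation}
The bound covers the initial condition, since the second factor of the
integrand exceeds one for $H-vs\le-0.9$. If $k$ is down, $i$ flips at a rate at
most $e^{2(H+g_i)/T}$. If $k$ is up, $f_i<-0.2$ and (R1) excludes a flip. The
mean rate is thus at most $2e^{-2\mu_i/T}$.

On $[0.22,0.9]$ freeze the pair up. The guard starts down and is up with
probability at most $e^{2(H-V_k)/T}$. In that case $i$ flips at a rate at most
$e^{-2(H-g_i)/T}$, and otherwise $f_i>0.2$. Integrating the rates over time
gives
\begin{equation}
1-s_\pm=O\big(hv^{-1}e^{-2\mu/T}+\zeta\big)=O\big((T/h)^3+\zeta\big)=o(1).
\end{equation}

Suppose instead that $\mu_i\le\Delta/2-\delta$. The field spends a time
$e^{\Delta/T}$ in $[-V_k-T,-V_k]$. There the sequence $(k,i,j)$ sets $k$ down
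with probability at least $1/2$. It next sets $i$ up with probability at least
$\phi(-\mu_i-T)\ge c\,e^{-(\Delta-2\delta)/T}$. Then
$f_j\ge H+t_j-2b_{k'}>0.4$, so $j$ follows, and the pair stays up until
$H=-0.22$. Hence $s_-\le\exp[-c'(h/T)^4]+O(\zeta)=O(\zeta)$.
\end{proof}

\subsection{The disorder average}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We return to the original units. Since $G$ has constant sign, Lemmas
\ref{lem:reset}, \ref{lem:adjacent}, and \ref{lem:w} place $\mathbb E[wG]$
between the two quantities
\begin{equation}
21\,[1+o(1)]\;\mathbb E\big[G(\tau);\ \mu_i,\mu_j\ge\Delta/2\pm\delta\big]+o(KT),
\label{eq:sandwich}
\end{equation}
for one fixed choice of nonadjacent guards. Here $t_i$ and $t_j$ are taken with
$a$ in place of $|a|$, and no further restriction on the couplings is needed.
Indeed, couplings that violate Eq.~(\ref{eq:budget}) are negligible, and those
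that violate Eq.~(\ref{eq:t}) have $G=O(\zeta)$. All others lie near $x^*$ by
Eq.~(\ref{eq:proj}) and belong to the class of Lemma \ref{lem:w}.

The vector $(t_i,t_j,\mu_i,\mu_j)$ is a centered Gaussian with covariance
\begin{equation}
\Sigma=\begin{pmatrix}6&1&-3&1\\1&6&1&-3\\-3&1&10&1\\1&-3&1&10\end{pmatrix},
\qquad\det\Sigma=73\cdot29=2117 .
\end{equation}
Let $z=(t,t,m,m)$ with $t=h+\Delta/2$ and $m=\Delta/2$. Then
$\Sigma^{-1}z=\lambda=(\lambda_t,\lambda_t,\lambda_\mu,\lambda_\mu)$, where
\begin{equation}
\lambda_t=\frac{11t+2m}{73}\sim\frac{11h}{73},\qquad
\lambda_\mu=\frac{2t+7m}{73}\sim\frac{2h}{73}.
\end{equation}
The density at $z+\xi$ is
$D\exp(-\lambda\cdot\xi-\xi\cdot\Sigma^{-1}\xi/2)$, with
\begin{equation}
D=\frac{e^{-z\cdot\lambda/2}}{4\pi^2\sqrt{2117}},\qquad
\frac{z\cdot\lambda}{2}=\frac{11t^2+4tm+7m^2}{73}
=\frac{22h^2+26h\Delta+11\Delta^2}{146}.
\end{equation}

We change variables to $s=\min(\xi_1,\xi_2)$ and $r=|\xi_1-\xi_2|$, which gives
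a factor $2$. Then $\lambda\cdot\xi=\lambda_t(2s+r)+\lambda_\mu(\xi_3+\xi_4)$.
By Eq.~(\ref{eq:tau}), $\tau-h-s$ is $O(T)$ and depends only on $r$. Rescale $s$
by $T$, and $r,\xi_3,\xi_4$ by $1/h$. Since $hT\to0$, $h\delta\to0$, and
$G=O(e^{-2|s|/T})$, dominated convergence gives, for either sign in
Eq.~(\ref{eq:sandwich}),
\begin{equation}
\mathbb E\big[G(\tau);\ \mu_i,\mu_j\ge\Delta/2\pm\delta\big]
=\frac{2D}{\lambda_t\lambda_\mu^2}\left[\int G(\tau)\,d\tau+o(T)\right].
\end{equation}
Equations (\ref{eq:master}) and (\ref{eq:frullani}) now yield
Eq.~(\ref{eq:main}) with $K\sim12\cdot21\cdot2D/(\lambda_t\lambda_\mu^2)$, which
is Eq.~(\ref{eq:K}).
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Reversal-field memory is present at positive temperature in the infinite
Edwards-Anderson spin glass. The singularity is rounded, as
Ref.~\onlinecite{k07} found, but the ridge remains and has the explicit form of
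Eq.~(\ref{eq:ridge}). Its shape is the same for Gaussian and power-law
couplings, although the clusters that produce it are different. For power laws
the ridge exists at every temperature, so it does not require spin-glass order.

The theorems are asymptotic in the reversal field and assume slow sweeps. In
the Gaussian case they also require $T\ll1/h$, and the weight is then very
small. They do not cover the moderate fields at $T=0.30$ simulated in
Ref.~\onlinecite{k07}, and they do not conflict with those data. At moderate
fields larger clusters may contribute, and the line shape remains open. Two
consequences of Eq.~(\ref{eq:ridge}) could be tested there: a width linear in
$T$, and a displacement toward positive bias that grows logarithmically with
the pause at the reversal field.

\end{document}
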